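# Finite simple automorphic loops are groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A loop is *automorphic* if all its inner mappings are automorphisms. We prove that every finite simple automorphic loop is a group, which settles the main open problem on these loops. We deduce that every finite automorphic loop has a solvable normal subloop whose quotient is a group. We then prove the theorems of Lagrange, Cauchy and Sylow for all finite automorphic loops, and Hall's theorem for the solvable ones.

## 1. Introduction

For an element $a$ of a loop $Q$, let $L_a\colon b\mapsto ab$ and $R_a\colon b\mapsto ba$. These permutations generate the multiplication group $\operatorname{Mlt}(Q)$. The stabilizer of $1$ is the inner mapping group $\operatorname{Inn}(Q)$. The loop is *automorphic*, or an *A-loop*, if $\operatorname{Inn}(Q)\le\operatorname{Aut}(Q)$. Bruck and Paige [2] introduced these loops in 1956. They include groups and commutative Moufang loops.

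Kinyon, Kunen, Phillips and Vojtěchovský [12, §7 and Problem 10.1] call the following question the main open problem of the theory:

> Does there exist a nonassociative finite simple automorphic loop?

The other main problem has been to prove the Sylow theorems; see Nagy [13].

**Previous results.** A loop is *solvable* if it has a subnormal series whose factors are abelian groups.

- Automorphic loops of odd order are solvable [12].
- Finite commutative automorphic loops, and automorphic loops of $2$-power order, are solvable (Grishkov, Kinyon and Nagy [7]).
- There is no nonassociative simple automorphic loop of order less than $2500$ (Johnson, Kinyon, Nagy and Vojtěchovský [10]). The bound was later raised to $4096$; see [14]. The multiplication group of a finite example cannot have a regular socle [12].
- The Lagrange and Cauchy theorems hold in the commutative case (Jedlička, Kinyon and Vojtěchovský [9]) and for odd order [12]. The order of an element always divides the order of the loop (Csörgő [3]). Sylow and Hall subloops exist in the commutative case (Greer [6], with [9]).

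**New results.**

**Theorem A.** *Every finite simple automorphic loop is a group.*

**Theorem B.** *Every finite automorphic loop $Q$ has a solvable normal subloop $A$ such that $Q/A$ is a group.*

Let $\pi$ be a set of primes. A *$\pi$-subloop* is a subloop whose order is a $\pi$-number. It is a *Hall $\pi$-subloop* if its order is the $\pi$-part of $|Q|$. For $\pi=\{p\}$ we speak of $p$-subloops and *Sylow $p$-subloops*.

**Theorem C.** *Let $Q$ be a finite automorphic loop.*

1. *The order of every subloop divides $|Q|$. If a prime $p$ divides $|Q|$, then $Q$ has an element of order $p$.*
2. *For every prime $p$, Sylow $p$-subloops exist, $\operatorname{Inn}(Q)$ permutes them transitively, and every $p$-subloop lies in one of them.*
3. *If $Q$ is solvable, the statements in (2) hold for Hall $\pi$-subloops, for every set of primes $\pi$.*

**Method.** We start from the property that Kinyon, Kunen and Phillips [11] isolated in defining RIF loops: inner mappings commute with the inversion map $J$. This property attaches a conjugate $J_a$ of $J$ to each point $a$. These conjugates were used in [7], and in the form of the *core* in [12], building on ideas of Glauberman [4].

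We study the permutations $d$ that send each point $a$ to a point $b$ such that $J_a$ and $J_b$ commute. They resemble the Clifford translations of a symmetric space. In a noncommutative simple loop of even order they turn out to be very rigid. This forces enough left and right translations to commute that the loop is associative.

The argument needs no computation and no case analysis of simple groups. For Theorem A we quote the odd order case from [12] and the commutative case from [7]. The latter uses the classification of finite simple groups.

## 2. Preliminaries

Throughout, $Q$ is a finite automorphic loop, $G=\operatorname{Mlt}(Q)$ and $H=\operatorname{Inn}(Q)$. Permutations act on the right, and $a^g$ is the image of $a$ under $g$. In groups, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We write $F(X)$ for the Fitting subgroup of $X$, and $O_\pi(X)$ for its largest normal $\pi$-subgroup.

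We use the following standard facts, often without comment.

**(P1)** Subloops and quotients of $Q$ are automorphic. Each element generates a cyclic group, and $L_aR_a=R_aL_a$ [2]. Also $(ab)^{-1}=b^{-1}a^{-1}$ [10]. Hence $J\colon a\mapsto a^{-1}$ satisfies $R_a^J=L_{a^{-1}}$ and normalizes $G$.

**(P2)** Each $h\in H$ commutes with $J$ and satisfies $L_a^h=L_{a^h}$ and $R_a^h=R_{a^h}$. In particular, *if $h$ fixes $a$, then $h$ commutes with $L_a$ and $R_a$*. The common fixed points of a subset of $H$ form a subloop.

**(P3)** The normal subloops of $Q$ are the $H$-invariant subloops, or equivalently the blocks of $G$ containing $1$ (see [1, 7]). Thus the orbits of a normal subgroup of $G$ are the cosets of a normal subloop, and $Q$ is simple exactly when $G$ is primitive. Every inner mapping of a subloop or quotient of $Q$ is induced by an element of $H$.

**(P4)** A minimal normal subloop of $Q$ is a direct product of isomorphic simple loops [12, §7].

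Put $\widehat G=G\langle J\rangle$. The stabilizer of $1$ in $\widehat G$ is $H\langle J\rangle$, which centralizes $J$. We may therefore define $J_a=J^g$, where $g$ is any element of $\widehat G$ with $1^g=a$. Then $J_a$ fixes $a$, and
$$J_a^{\,g}=J_{a^g}\qquad(a\in Q,\ g\in\widehat G).\tag{2.1}$$
By (P1) and [12, §3],
$$P_a:=JJ_a=L_{a^{-1}}^{-1}R_a\quad\text{satisfies}\quad P_a^{\,n}=P_{a^n}\qquad(n\in\mathbb Z).\tag{2.2}$$

Besides textbook group theory and the Feit–Thompson theorem, we use two results about a finite group $X$.

**The $Z^*$-theorem** (Glauberman [5]). *If $X$ has no nontrivial normal subgroup of odd order, then every noncentral involution of $X$ commutes with one of its conjugates other than itself.*

**The generation theorem** (Guralnick and Tracey [8]). *If $\alpha$ is an automorphism of $X$ of order $2$ with $[X,\alpha]=X$, then $X$ is generated by the elements of odd order that $\alpha$ inverts.*

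## 3. A lemma on involutions

In this section $H$ may be any finite group with $F(H)=1$. Its socle is a direct product $\Sigma=\Sigma_1\times\dots\times\Sigma_n$ of nonabelian simple groups, and $C_H(\Sigma)=1$. For $g\in\Sigma$, let $g_i$ be its component in $\Sigma_i$. We say that $g\in\Sigma$ has *full support* if every $g_i\ne1$.

Let $I\subseteq H$ be a conjugation-invariant set of elements of order at most $2$. For an involution $s\in I$ define
$$\Omega(s)=\{h\in H:\ s\text{ inverts }tt^h\text{ for all }t\in I\}.$$
Note that $s$ inverts $g$ if and only if $(sg)^2=1$.

Let $\mathcal O(s)$ be the set of elements of odd order in $\Sigma$ that $s$ inverts. If $u\in\mathcal O(s)$, then $su$ is conjugate to $s$, so $su\in I$.

The group $[\Sigma,s]$ is the product of some of the $\Sigma_i$, and $s$ centralizes the others. Hence $[[\Sigma,s],s]=[\Sigma,s]$. Since $\mathcal O(s)\subseteq[\Sigma,s]$, the generation theorem gives
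$$[\Sigma,s]=\langle\mathcal O(s)\rangle.\tag{3.1}$$

**Lemma 3.1.** *Let $s\in I$ be an involution and let $h\in\Omega(s)$.*

*(a) $sh\in\Omega(s)$.*

*(b) $h$ commutes with $s$.*

*(c) If $s\in\Sigma$ has full support and $h^2=1$, then $h\in\Sigma$ and $h_i\in\{1,s_i\}$ for all $i$.*

*Proof.* (a) Let $t\in I$. The element $s\,t\,t^{sh}=t^s\,s\,t^{sh}$ is conjugate to $s\,t^{sh}t^s$. The latter has square $1$, because $s$ inverts $t^s(t^s)^h$.

(b) Conjugating the definition of $\Omega(s)$ by $h$ gives $h\in\Omega(s^h)$. So $k=ss^h$ centralizes $tt^h$ for all $t\in I$. By (a) we may apply this to $sh$ as well. Since $ss^{sh}=k$, the element $k$ also centralizes $tt^{sh}$ for all $t\in I$. It therefore centralizes
$$(tt^{sh})(t^st^{sh})^{-1}=tt^s .$$
For $t=su$ with $u\in\mathcal O(s)$, we have $tt^s=u^{-2}$. So $k$ centralizes $\mathcal O(s)$.

It follows that $\mathcal O(s)\subseteq\mathcal O(s^h)$. These sets have the same size, so they are equal. By (3.1), $[\Sigma,s]=[\Sigma,s^h]$, and $k$ centralizes this group. The remaining factors $\Sigma_i$ are centralized by both $s$ and $s^h$. Hence $k\in C_H(\Sigma)=1$.

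(c) Let $u\in\mathcal O(s)$. By (b), $u^h\in\mathcal O(s)$, and $s$ inverts
$$(su)(su)^h=u^{-1}u^h.\tag{3.2}$$
So $u$ and $u^h$ commute. Thus $u^2$ is the product of the elements $uu^h$ and $u(u^h)^{-1}$ of $\mathcal O(s)$. The first is centralized by $h$, and the second is inverted by $h$.

Let $A$ be generated by the elements of $\mathcal O(s)$ that $h$ centralizes, and $B$ by those that $h$ inverts. By (3.1), $\Sigma=\langle A,B\rangle$.

Take such generators $a$ of $A$ and $b$ of $B$. Conjugating by $a$ gives $h\in\Omega(s^a)$. By (3.2), $b^{-2}$ has the form $tt^h$ with $t\in I$, so both $s$ and $s^a=sa^2$ invert it. As $a$ and $b$ have odd order, they commute.

Therefore $\Sigma=A\times B$, and $B$ is the product of some of the $\Sigma_i$. The element $h$ centralizes $A$ and acts on $B$ as $s$ does. Since $C_H(\Sigma)=1$, it equals the component of $s$ in $B$. ∎

## 4. Proof of Theorem A

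Let $Q$ be simple. If $Q$ is commutative or has odd order, then it is solvable by [7] or [12], and so it is a group. **In this section we assume that $Q$ is simple, noncommutative and of even order.**

### The commuting relation

The fibres of $a\mapsto J_a$ form a $G$-invariant partition of $Q$. If this map were constant, $J$ would fix every point, and $Q$ would be commutative by (P1). By primitivity, the map is injective. So by (2.1), an element of $\widehat G$ fixes $a$ if and only if it commutes with $J_a$.

Write $a\sim b$ if $J_a$ and $J_b$ commute, or equivalently if $J_a$ fixes $b$. This relation is reflexive, symmetric and $\widehat G$-invariant. Put
$$E=\{x\in Q:x\sim1\}=\{x\in Q:x^2=1\}.$$
This is the set of fixed points of $J$, so $|E|$ is even.

For $x\in E$ put $T_x=L_x^{-1}R_x=R_xL_x^{-1}\in H$. By (2.2), $J_x=JT_x$. Consequently
$$T_x^2=1,\qquad T_xT_y=J_xJ_y,\qquad T_x^{\,h}=T_{x^h}\qquad(x,y\in E,\ h\in H).$$
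Moreover, *$h\in H$ fixes $x\in E$ if and only if it commutes with $T_x$*. Set $I=\{T_x:x\in E\}$.

Applying $R_a$ and $L_a$ to the relation $1\sim x$ gives
$$a\sim xa\quad\text{and}\quad a\sim ax\qquad(a\in Q,\ x\in E).\tag{4.1}$$

**Lemma 4.1.** *Let $x,y\in E$ and $w\in Q$, with $x\sim w$ and $y\sim w$. Then $xw,yw\in E$ and*
$$T_{xw}T_{yw}=T_xT_y.$$
*In particular, the product of two commuting elements of $I$ lies in $I$.*

*Proof.* Applying $J$ to $x\sim w$ gives $x\sim w^{-1}$. Applying $R_w$ then gives $xw\sim1$. Likewise $yw\sim 1$.

The element $T_xT_y=J_xJ_y$ lies in $H$ and fixes $w$, so it commutes with $R_w$. Hence
$$T_xT_y=(J_xJ_y)^{R_w}=J_{xw}J_{yw}=T_{xw}T_{yw}.$$
If $T_x$ and $T_y$ commute, then $x\sim y$. Taking $w=y$ gives $T_xT_y=T_{xy}\in I$. ∎

**Lemma 4.2.** *Let $x\in E$, and suppose that $T_x$ inverts an element $u\in H$ of odd order $m>1$. Then $L_x^{-1}L_{x^u}$ has no fixed point, and its order divides $m$.*

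*Proof.* Since $u$ does not commute with $T_x$, we have $x^u\ne x$. By cancellation, $L_x^{-1}L_{x^u}$ has no fixed point.

The element $T_xu$ is conjugate to $T_x$ in $H$, so it equals $T_y$ for some $y\in E$. Then $u=J_xJ_y$ and $u^{L_x}=J_1J_{xy}$. By (4.1), each of $1$ and $xy$ is related to each of $x$ and $y$. So $u$ and $u^{L_x}$ commute. The claim follows from $L_x^{-1}L_{x^u}=(u^{L_x})^{-1}u$. ∎

### The inner mapping group

**Lemma 4.3.** $F(H)=1$.

*Proof.* Suppose that $U=O_p(H)\ne1$. The fixed points of $U$ form a proper normal subloop, so $U$ fixes only $1$. Thus $|Q|\equiv1\pmod p$, and in particular $p$ is odd.

Take $1\ne x\in E$. Some $v\in U$ moves $x$, so $u=[v,T_x]$ is a nontrivial element of $U$ inverted by $T_x$. Lemma 4.2 now gives a $p$-element of $G$ without fixed points. So $p$ divides $|Q|$, a contradiction. ∎

Section 3 therefore applies to $H$ and $I$, and we use its notation.

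**Lemma 4.4.** *Some element of $I\cap\Sigma$ has full support.*

*Proof.* Since $|E|$ is even, a Sylow $2$-subgroup of $H$ fixes some $x\in E\setminus\{1\}$. Then $T_x$ centralizes this Sylow subgroup, which meets every $\Sigma_i$ nontrivially. So $T_x$ and all its $H$-conjugates normalize every $\Sigma_i$.

Fix $i$. The orbit $x^H$ generates a nontrivial normal subloop, hence generates $Q$. So $\Sigma_i$ moves some point of $x^H$. This means that some conjugate $t$ of $T_x$ does not centralize $\Sigma_i$.

By the $Z^*$-theorem in $\Sigma_i\langle t\rangle$, the involution $t$ commutes with a $\Sigma_i$-conjugate $t'\ne t$. By Lemma 4.1, $s_i=tt'$ is a nontrivial element of $I\cap\Sigma_i$. By the same lemma, $s_1\cdots s_n\in I$. ∎

### Shifts

Call $d\in G$ a *shift* if $a\sim a^d$ for all $a\in Q$. Every $G$-conjugate of a shift is a shift. By (4.1), $L_x$ and $R_x$ are shifts for all $x\in E$.

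**Lemma 4.5.** *Let $d$ be a shift and put $x=1^d\in E$. If $x\ne1$, then $dL_x\in\Omega(T_x)$. In all cases $d^2=1$.*

*Proof.* Suppose that $x\ne1$. Put $s=T_x$ and $h=dL_x$. Then $h\in H$, since $x^2=1$.

Let $y\in E$, $t=T_y$ and $w=y^d$. Then $y\sim w$, because $d$ is a shift. Applying $d$ to $1\sim y$ gives $x\sim w$. Also $xw=y^h$. Lemma 4.1 therefore gives $t^hT_{yw}=st$. So $t^hst=T_{yw}$ has square $1$, and so does its conjugate $stt^h$. This proves that $h\in\Omega(s)$.

By Lemma 3.1(b), $h$ commutes with $s$ and so fixes $x$. This says that $x\cdot x^d=x$, so $x^d=1$. Thus $d^2$ fixes $1$, which is also true when $x=1$. Applying this to all conjugates of $d$ shows that $d^2$ fixes every point. ∎

In particular, for $x\in E$,
$$L_x^2=R_x^2=1,\qquad R_x=T_xL_x,\qquad L_x=R_xT_x.\tag{4.2}$$
For $x,y\in E\setminus\{1\}$, put
$$g(x,y)=[R_y,L_x]=(R_yL_x)^2,\qquad\text{so that}\qquad L_x^{R_y}=g(x,y)L_x .$$

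**Lemma 4.6.** *We have $g(x,y)\in\Omega(T_x)\cap\Omega(T_y)$ and $g(x,y)^2=1$.*

*Proof.* Write $g=g(x,y)$. The shift $d=R_yL_xR_y$ maps $1$ to $(xy)y=x$. By Lemma 4.5, $g=dL_x\in\Omega(T_x)$. By Lemma 3.1(b), $g$ fixes $x$ and so commutes with $L_x$. Hence $g^2=(gL_x)^2=d^2=1$.

The shift $d'=L_xR_yL_x$ maps $1$ to $x(xy)=y$. So $d'L_y=gT_y$ lies in $\Omega(T_y)$. By Lemma 3.1(b), $g$ commutes with $T_y$. By Lemma 3.1(a), $g=T_y(gT_y)\in\Omega(T_y)$. ∎

By Lemma 4.4, there is an $H$-orbit $X\subseteq E\setminus\{1\}$ such that $T_x$ lies in $\Sigma$ and has full support for every $x\in X$.

**Lemma 4.7.** *$L_x$ commutes with $R_y$ for all $x,y\in X$.*

*Proof.* Put $s=T_x$, $t=T_y$ and $g=g(x,y)$. By Lemmas 4.6 and 3.1(c), $g\in\Sigma$, and for each $i$ either $g_i=1$ or $g_i=s_i=t_i$. Suppose that $g_i\ne1$ for some $i$.

By the generation theorem, $s$ inverts some $u\in\Sigma_i$ of odd order greater than $1$. Put
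$$z=x^u\in X,\qquad s'=T_z=su^2,\qquad g'=g(z,y).$$
Then $s'_j=s_j$ for $j\ne i$, while $s'_i\ne s_i=t_i$. The description of the components above, applied to $g'$, gives $g'_i=1$.

Consequently both $g'$ and $f=gs$ lie in the elementary abelian $2$-group $\langle s_j:j\ne i\rangle$. This group centralizes $s$ and $s'$. It therefore fixes $x$ and $z$, and commutes with $R_x$ and $L_z$. By (4.2),
$$(L_xL_z)^{R_y}=gL_x\,g'L_z=fR_x\,g'L_z=(R_xL_z)(fg').$$
The two factors on the right commute. We have $(fg')^2=1$ and $(R_xL_z)^4=g(z,x)^2=1$. So $L_xL_z$ is a $2$-element.

By Lemma 4.2, however, $L_xL_z=L_x^{-1}L_{x^u}$ is a nontrivial element of odd order. This contradiction shows that $g=1$. ∎

### Completion of the proof

Let $\mathcal L=\langle L_x:x\in X\rangle$ and $\mathcal R=\langle R_x:x\in X\rangle$. The maximal subgroup $H$ normalizes both groups and contains neither. So $G=H\mathcal L=H\mathcal R$, and both groups are transitive and normal in $G$. They commute by Lemma 4.7. The centralizer of a transitive group is semiregular, so $\mathcal L$ is regular.

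Let $a\in Q$ and $x\in X$. The elements $R_aL_xR_a^{-1}$ and $L_x$ of $\mathcal L$ both map $1$ to $x$, so they are equal. Thus every $R_a$ lies in the semiregular group $C_G(\mathcal L)$. Since $R_aR_b$ and $R_{ab}$ agree at $1$, they are equal for all $a,b\in Q$. This is the associative law, and Theorem A is proved. ∎

**Proof of Theorem C(1).** We use induction on $|Q|$. Theorem A covers the simple case. Otherwise let $N$ be a proper nontrivial normal subloop. For a subloop $S$, we have $|S|=|S\cap N|\,|SN/N|$, and this divides $|N|\,|Q/N|=|Q|$.

If $p$ divides $|Q|$, then $N$ or $Q/N$ has an element of order $p$. So $Q$ has a cyclic subgroup of order divisible by $p$. ∎

## 5. Proof of Theorem B

We return to an arbitrary finite automorphic loop $Q$. For a subloop $S$, put
$$\mathcal M(S)=\langle L_a,R_a:a\in S\rangle\le G.$$
For a normal subloop $N$, let $G(N)$ be the kernel of the action of $G$ on $Q/N$. Then $G(N)\trianglelefteq\widehat G$ and $G/G(N)=\operatorname{Mlt}(Q/N)$.

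**Lemma 5.1.**

*(a) An element of $G$ that fixes $S$ pointwise centralizes $\mathcal M(S)$. In particular, $\mathcal M(S)$ is a central extension of $\operatorname{Mlt}(S)$.*

*(b) If $N$ is normal, then $\mathcal M(N)\trianglelefteq G(N)$. If $N$ is also an abelian group, then $\mathcal M(N)\le F(G(N))$.*

*Proof.* Part (a) follows from (P2).

For (b), the subgroup $\mathcal M(N)$ of $G(N)$ is transitive on $N$, so $G(N)=(G(N)\cap H)\mathcal M(N)$. Also $H$ normalizes $\mathcal M(N)$. If $N$ is an abelian group, then $\mathcal M(N)$ is nilpotent by (a). ∎

**Lemma 5.2.** *Let $N$ be a normal subloop that is a direct product of nonabelian simple groups. Then some homomorphism from $Q$ to a group is injective on $N$.*

*Proof.* The group induced by $G(N)$ on $N$ has the normal subgroup $\operatorname{Mlt}(N)\cong N\times N$, whose centralizer in $\operatorname{Sym}(N)$ is trivial. So $F(G(N))$ acts trivially on $N$. It is normal in the transitive group $G$, hence $F(G(N))=1$.

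By Lemma 5.1, $\mathcal M(N)$ is now faithful on $N$. It is therefore a product of simple factors of the socle of $G(N)$. These factors are
$$\{L_n:n\in N_i\}\quad\text{and}\quad\{R_n:n\in N_i\},$$
where $N_i$ runs over the simple factors of $N$. Every other simple factor of that socle centralizes $\mathcal M(N)$, and so acts trivially on $N$.

Let $a\in Q$. The element $R_aL_nR_a^{-1}$ maps $1$ to $n$. So $\{R_aL_nR_a^{-1}:n\in N_i\}$ is a simple factor of the socle whose orbit of $1$ is $N_i$. Hence either $R_aL_nR_a^{-1}=L_n$ for all $n\in N_i$, or $R_aL_nR_a^{-1}=R_n$ for all $n\in N_i$. The second case is impossible: $n\mapsto L_n$ reverses products, $n\mapsto R_n$ preserves them, and $N_i$ is nonabelian.

Thus $n(ba)=(nb)a$ for all $n\in N$ and $a,b\in Q$. That is, $N$ lies in the left nucleus. In an automorphic loop, the left nucleus equals the right nucleus and lies in the middle nucleus [12, §2]. So any triple with an entry in $N$ associates.

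Let $\varphi(a)\in\operatorname{Aut}(N)$ be the restriction of $R_aL_a^{-1}$, so that $na=a\,n^{\varphi(a)}$. Then $n(ab)=(ab)\,n^{\varphi(a)\varphi(b)}$. So $\varphi$ is a homomorphism. It is injective on $N$, because $Z(N)=1$. ∎

**Proof of Theorem B.** Let $A(Q)$ be the smallest normal subloop of $Q$ whose quotient is a group. We show by induction on $|Q|$ that it is solvable.

If $A(Q)\ne1$, choose a minimal normal subloop $N$ of $Q$ inside it. By (P4) and Theorem A, $N$ is a direct product of isomorphic simple groups. Every homomorphism from $Q$ to a group is trivial on $N$, so $N$ is abelian by Lemma 5.2. Finally, $A(Q)/N=A(Q/N)$ is solvable by induction. ∎

## 6. The Sylow and Hall theorems

By (P4), a minimal normal subloop of a solvable $Q$ is an elementary abelian group.

**Lemma 6.1.** *Let $N$ be a minimal normal subloop that is an elementary abelian $r$-group. Put $M=O_r(G(N))\trianglelefteq\widehat G$ and $M_1=M\cap H$.*

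*(a) Every nontrivial normal subgroup of $G$ contained in $M$ is transitive on each coset of $N$.*

*(b) $M$ is abelian and transitive on each coset of $N$, and $M_1$ fixes $N$ pointwise.*

*(c) Either $C_M(J)=M_1$, or $r=2$ and $J$ centralizes $M$.*

*Proof.* Part (a) follows from (P3) and the minimality of $N$.

By Lemma 5.1(b), the nilpotent group $F(G(N))$ is transitive on $N$, so $M\ne1$. By (a), $Z(M)$ is transitive on each coset. Hence $M$ induces a regular abelian group on each coset, which gives (b).

For (c), the group $C_M(J)$ contains $M_1$ and is normalized by $H$. Its orbit of $1$ is thus a block of $G$, and so is $\{1\}$ or $N$. In the first case $C_M(J)=M_1$. In the second case $C_M(J)=M$ and $J$ fixes $N$ pointwise, so $r=2$. ∎

### Existence

**Proposition 6.2.** *If $Q$ is solvable, it has a Hall $\pi$-subloop.*

*Proof.* Let $Q$ be a counterexample of least order. Let $N$ be any minimal normal subloop, say an $r$-group. Use the notation of Lemma 6.1, and write $\bar Q=Q/N$.

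**Step 1: reductions.** The preimage of a Hall $\pi$-subloop of $\bar Q$ has $\pi'$-index in $Q$. By minimality it is $Q$. So $|\bar Q|$ is a $\pi$-number, and $r\notin\pi$. Since $N$ was arbitrary, $Q$ has no nontrivial normal $\pi$-subloop. By minimality again, no proper subloop of $Q$ maps onto $\bar Q$.

In particular, $\bar Q$ is not cyclic, since otherwise $Q$ would be a cyclic group. Let $\bar K=K/N$ be a normal subloop of prime index in $\bar Q$. Then $\bar K\ne1$.

Suppose that $h\in G(N)\cap H$ has prime order different from $r$. Then $h$ fixes a point in each coset of $N$. Its fixed points form a proper subloop mapping onto $\bar Q$, which is impossible. Since $G(N)\cap H$ has index $|N|$ in $G(N)$, it follows that $G(N)$ is an $r$-group. Thus $G(N)=M$, and $\bar G=G/M$ is $\operatorname{Mlt}(\bar Q)$.

**Step 2: a normal subgroup $V$ of $\bar G$.** Apply Lemma 5.1(b) to a minimal normal subloop of $\bar Q$ inside $\bar K$. This shows that $F(\bar G(\bar K))\ne1$. Let $V$ be a minimal nontrivial $\widehat G$-invariant subgroup of $F(\bar G(\bar K))$. It is an elementary abelian $p$-group. Since $\bar G$ is transitive, $p$ divides $|\bar Q|$, so $p\in\pi$. Let $V^*$ be the preimage of $V$ in $G$. We claim that
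$$C_M(J)=M_1\qquad\text{and}\qquad C_M(V)=1.\tag{6.1}$$

If $V$ centralized $M$, then $O_p(V^*)$ would be a nontrivial normal $p$-subgroup of $G$. Its orbit of $1$ would be a nontrivial normal $\pi$-subloop. Hence $[M,V]\ne1$, and the minimality of $V$ gives $C_V(M)=1$.

Suppose that $J$ centralizes $M$. Then $[V,J]\le C_V(M)=1$, so $J$ fixes the orbit $1^V\subseteq\bar Q$ pointwise. Thus $\bar Q$ has an element of order $2$. But $r=2$ by Lemma 6.1(c), so $|\bar Q|$ is odd. This contradiction and Lemma 6.1(c) give $C_M(J)=M_1$.

By coprime action, $M=C_M(V)\times[M,V]$, and both factors are normal in $\widehat G$. If both were nontrivial, Lemma 6.1(a) would give $M=M_1C_M(V)=M_1[M,V]$. Then $[M,J]$ would lie in both factors, and so would be trivial. This proves (6.1).

**Step 3: a complement to $M$ in $G$.** Let $Z$ be the pointwise stabilizer of $\bar K$ in $\bar G$. It centralizes $Y=\mathcal M(\bar K)\le\bar G$. We show that $V\le YZ$.

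The group $Y$ is subnormal in $\widehat G/M$. By Clifford's theorem, $V$ is a completely reducible $Y$-module, so $V=[V,Y]\times C_V(Y)$. Since $V\le \bar G(\bar K)$ normalizes $Y$, we have $[V,Y]\le Y$. If $v\in C_V(Y)$ and $c=1^v\in\bar K$, then
$$a^v=1^{R_av}=1^{vR_a}=ca\qquad(a\in\bar K).$$
So $vL_c^{-1}\in Z$. Hence $V\le YZ$.

Let $U$ be a Sylow $p$-subgroup of the preimage of $Z$ in $H$. Its image $\bar U$ is a Sylow $p$-subgroup of $Z$. Since $V$ is a normal $p$-subgroup of $YZ$, we have $V\le Y\bar U$.

The group $U$ fixes a point in each coset of $N$ in $K$. So its fixed points in $K$ form a proper subloop of $Q$ that maps onto $\bar K$. By minimality, this subloop has a Hall $\pi$-subloop $S$. Then $S$ meets each coset of $N$ in $K$ exactly once.

By Lemma 5.1(a), $U$ centralizes $\mathcal M(S)$. The group $\Delta=\mathcal M(S)U$ is normalized by $J$, and its image $Y\bar U$ in $\bar G$ contains $V$.

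An element of $\mathcal M(S)\cap M$ fixes $S$ pointwise. So it centralizes $\mathcal M(S)$ as well as $U$, and lies in $C_M(V)=1$. The $r$-group $\Delta\cap M$ therefore embeds in the $p$-group $\Delta/\mathcal M(S)$, and is trivial.

It follows that $V_0=\Delta\cap V^*$ is a Sylow $p$-subgroup of $V^*$, normalized by $\Delta$ and by $J$. Put $G_0=N_G(V_0)$. By the Frattini argument and (6.1),
$$G=MG_0,\qquad M\cap G_0=1,\qquad \mathcal M(S)\le G_0,\qquad G_0^J=G_0 .$$

**Step 4: the orbit $C=1^{G_0}$ is a Hall subloop.** This orbit contains $S$ and is closed under inversion.

Suppose that $g\in G_0$ and $1^g\in N$. Then $1^g=1^m$ for some $m\in M$, so $J^g=J^m$. Hence $[J,m]=[J,g]\in M\cap G_0=1$. By (6.1), $m\in M_1$, and so $1^g=1$. As $G_0$ is transitive on $\bar Q$, the set $C$ meets every coset of $N$ exactly once.

We claim that $L_y\in G_0$ for all $y\in C$. This is clear for $y\in S$, so let $y\in C\setminus K$. Write $L_y=eg$ with $e\in M$ and $g\in G_0$.

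If $a\in C$ and $ya\in C$, then $a^e$ lies in $C$ and in the coset of $a$. So $e$ fixes $a$. This applies to every $a\in S$, because $ya=y^{R_a}$ and $R_a\in G_0$. It also applies to $a=y^{-1}$.

In particular $e\in M_1$. So $e$ is an automorphism that fixes $y^{-1}$ and every element of $N$ and of $S$. These elements generate $Q$, since $K=SN$ is normal of prime index. Hence $e=1$, proving the claim.

Thus the finite set $C$ is closed under multiplication. It is a subloop of order $|\bar Q|$, contrary to the choice of $Q$. ∎

### Conjugacy

For a subloop $S$, put $D(S)=\langle J_aJ_b:a,b\in S\rangle$. By (2.2), $D(S)=\langle P_a:a\in S\rangle\le\mathcal M(S)$. This group is normalized by $J$.

**Lemma 6.3.** *If $S$ is a solvable $\pi$-subloop, then $D(S)$ is a $\pi$-group.*

*Proof.* We first show, by induction on $|S|$, that $D(S)$ is solvable. By Lemma 5.1(a), we may assume for this purpose that $S=Q\ne1$. Take $N$ and $M$ as in Lemma 6.1.

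If $g\in G(N)$ and $a\in Q$, then $a^g=a^m$ for some $m\in M$. So $[J_a,g]=[J_a,m]\in M$. Hence $D(Q)M/M$ is a central extension of $D(Q/N)$. As $M$ is abelian, $D(Q)$ is solvable.

For general $S$, the group $W=D(S)\langle J\rangle$ is therefore solvable, and it preserves $S$. For $a,b\in S$, conjugation by $R_a^{-1}$ takes $J_aJ_b$ to $P_c$ for some $c\in S$. By (2.2) and Theorem C(1), $J_aJ_b$ is a $\pi$-element. In particular, $[J_a,g]=J_aJ_{a^g}$ is a $\pi$-element for every $g\in W$.

The Fitting subgroup $F$ of $W/O_\pi(W)$ is a $\pi'$-group that contains its own centralizer. So for $a\in S$, the image of $J_a$ centralizes $F$, and hence lies in $F$. The image of the $\pi$-element $J_aJ_b$ is then trivial. Thus $D(S)\le O_\pi(W)$. ∎

**Proposition 6.4.** *Let $Q$ be solvable, let $C$ be a Hall $\pi$-subloop, and let $S$ be a $\pi$-subloop. Then $S^h\subseteq C$ for some $h\in H$.*

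*Proof.* We use induction on $|Q|$, together with the last sentence of (P3). Let $N$ be a minimal normal subloop, with $r$, $M$ and $M_1$ as in Lemma 6.1.

The subloop $CN/N$ is a Hall $\pi$-subloop of $Q/N$. By induction we may assume that $S\subseteq CN$, and then that $Q=CN$. If $r\in\pi$, then $C=Q$. So let $r\notin\pi$. Now $C\cap SN$ is a Hall $\pi$-subloop of $SN$, so by induction we may also assume that $Q=SN$.

Each $a\in S$ then lies in the same coset of $N$ as a unique $a'\in C$, and $a\mapsto a'$ is a bijection. Since $M$ is transitive on this coset, $J_aJ_{a'}\in M$. Therefore $D(S)M=D(C)M$.

Both $D(S)$ and $D(C)$ are $r'$-groups, by Lemma 6.3. By the Schur–Zassenhaus theorem, $D(S)^m=D(C)$ for some $m\in M$. We have
$$M=C_M(D(S))\times[M,D(S)]\qquad\text{and}\qquad N_M(D(S))=C_M(D(S)).$$
So there is exactly one such $m$ in $[M,D(S)]$. Since $J$ normalizes $M$, $D(S)$ and $D(C)$, it commutes with this $m$.

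If $J$ centralizes $M$, then so does every $J_a$, and $m=1$. Otherwise $m\in M_1$ by Lemma 6.1(c). In both cases $m\in H$. Replacing $S$ by $S^m$, we may assume that $D(S)=D(C)=:D$. Then
$$J_aJ_{a'}=P_a^{-1}P_{a'}\in D\cap M=1\qquad(a\in S).$$

If $C_M(J)=M_1$, then $C_M(J_a)$ is the stabilizer of $a$ in $M$. So $J_a=J_{a'}$ forces $a=a'$, and $S=C$.

Otherwise $r=2$, so $S$ and $C$ have odd order. In each of them every element is then a square. Since $1^{P_a}=a^2$, we get $S=1^D=C$. ∎

**Proof of Theorem C(2) and (3).** Part (3) follows from Propositions 6.2 and 6.4.

For (2), take $A$ as in Theorem B. The preimage of a Sylow $p$-subgroup of the group $Q/A$ is a solvable subloop of index prime to $p$. By (3), it contains a Sylow $p$-subloop of $Q$.

Now let $C$ be any Sylow $p$-subloop and $S$ any $p$-subloop. Then $CA/A$ is a Sylow $p$-subgroup of $Q/A$. By Sylow's theorem for groups and (P3), some inner mapping of $Q$ takes $S$ into the solvable subloop $CA$. By Proposition 6.4 and (P3), a further inner mapping takes it into $C$. This proves both conjugacy and containment. ∎
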